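\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\gene}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\trib}{\mathcal{F}}
\newcommand{\etiq}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of Durand's dimension formula]{A short proof of Durand's dimension formula for random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Durand determined the Hausdorff dimension of the fractal set that a tree-indexed Markov chain selects from an inhomogeneous random recursive construction. We give a short, self-contained proof of this theorem under its original assumptions. The lower bound comes from applying Jensen's inequality to the recursion for a maximal flow, and then L\'evy's zero-one law. It needs no percolation, no generating functions and no limit theorem for branching processes.
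\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

The aim of this note is to give an elementary proof of the main theorem of A.~Durand \cite{Durand}, which computes the Hausdorff dimension of a general class of random fractal sets. We first recall where these sets come from and how they are built, and then compare our argument with the earlier ones.

\medskip

The dimension of a deterministic self-similar construction was found by P.~Moran \cite{Moran} and J.~Hutchinson \cite{Hutchinson}. K.~Falconer \cite{Falconer86}, S.~Graf \cite{Graf}, and R.D.~Mauldin and S.~Williams \cite{MW} treated independent and identically distributed random subdivisions, and Y.-Y.~Liu, Z.-Y.~Wen and J.~Wu \cite{LWW} let the law of the subdivision vary with the generation. The model of \cite{Durand} adds a Markov chain that switches the pieces on and off.

Fix integers $m_j\geq 2$, for $j\geq 0$. Let $\etiq_0$ be the tree of all finite words $u=u_1\ldots u_j$ with $1\leq u_i\leq m_{i-1}$, the empty word being the root. Such a word has generation $\gene{u}=j$, sons $u1,\ldots,um_j$ and, if $j\geq 1$, father $\pi(u)=u_1\ldots u_{j-1}$. We write $v\succeq u$ when $u$ is a prefix of $v$, and $v\succ u$ when moreover $v\neq u$.

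Each vertex $u$ carries a random compact set $J_u\subseteq\R^d$ of diameter $|J_u|>0$ and a random state $X_u\in\{0,1\}$. The family of ratios $L_u=|J_u|/|J_{\pi(u)}|$ is independent of the family of states, and the following conditions hold.
\begin{enumerate}
\item[(A)] For every $u$, the sets $J_{u1},\ldots,J_{um_{\gene{u}}}$ lie in $J_u$ and their interiors are pairwise disjoint.
\item[(B)] For some $\kappa>0$, the interior of each $J_u$ has volume at least $\kappa|J_u|^d$.
\item[(C)] The vectors $(L_{uk})_k$, for $u\in\etiq_0$, are independent. Those with $\gene{u}=j$ have a common law $\mu_j$ on $[\underline{\beta},\overline{\beta}]^{m_j}$, where $0<\underline{\beta}\leq\overline{\beta}<1$ are fixed.
\item[(D)] Given all the $X_v$ with $v\not\succ u$, the vector $(X_{uk})_k$ has law $\nu_{X_u,\gene{u}}$, where $\nu_{0,j}$ and $\nu_{1,j}$ are fixed probability measures on $\{0,1\}^{m_j}$.
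\end{enumerate}

Let $\tau_u$ be the set of all $v\succeq u$ such that every vertex on the path from $u$ to $v$, both ends included, is in state $1$. A {\em ray} of $\tau_u$ is an infinite line of descent that starts at $u$ and stays in $\tau_u$. Along a ray $\zeta$, the compacts $J_v$ shrink to a point $x_\zeta$. The sets of interest are
\[
K_u=\{x_\zeta : \zeta\text{ is a ray of }\tau_u\}
\qquad\text{and}\qquad
\Theta=\bigcup_{u\in\etiq_0}K_u.
\]
By K\"onig's lemma, $K_u$ is nonempty exactly when $\tau_u$ is infinite.

\medskip

The theorem says that, almost surely, $\Theta$ either is empty or has an explicit dimension $d_*$. Its difficult half is the lower bound. Following K.~Falconer \cite{Falconer86,Falconer87}, one reduces this bound to the positivity of a maximal flow through $\tau_u$, and two problems remain. The first is to show that the flow is positive with positive probability. In \cite{Durand}, this is done by running an auxiliary percolation on $\tau_u$ as in \cite{LP}, computing the generating functions of the percolated tree and applying an extinction estimate of A.~Agresti \cite{Agresti}. The second is to show that the flow is almost surely positive when $\tau_u$ is infinite, although the model has no self-similarity. For this, \cite{Durand} compares two martingales and invokes a theorem of R.~Lyons \cite[Theorem 4.14]{Lyons92}, by which a surviving branching process with uniformly bounded offspring grows like its mean. We know of no other proof of the full statement.

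We keep the reduction to flows and replace both of the other steps. For the first, we estimate the {\em mean} of the flow, and a one-line inequality turns the flow recursion into an affine inequality for the reciprocal of that mean. For the second, we note that the mean stays away from zero along a subsequence of generations. One living vertex in each of those generations is then enough, so the growth of $\tau_u$ never has to be studied.

Several of these ideas have antecedents. The closest is the work of E.~Broman and R.~Meester \cite[Theorem 1.3 and Proposition 1.4]{BM} on the branching number of an inhomogeneous Galton-Watson tree, which corresponds to the case of equal ratios. They already use a subsequence of favorable generations to pass from positive probability to probability one. They work with survival probabilities after percolation, and rely on Agresti's estimate and on the identification of the percolation threshold of a tree in \cite{Lyons90}; neither result is needed here. Iterating reciprocals is classical for survival probabilities, see \cite{Agresti} and G.~Kersting \cite{Kersting}. Mean maximal flows were estimated, for independent exponential capacities, by R.~Lyons, R.~Pemantle and Y.~Peres \cite{LPP}; see also \cite[Section 4]{CPP}, where Jensen's inequality gives an upper bound. Our contribution is the direct proof of Lemma~\ref{lemmean} below, and the observation that it suffices for the whole theorem.

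\medskip

Section~\ref{secstat} states the results and Section~\ref{secanc} contains two standard preliminaries. The upper and lower bounds are obtained in Sections~\ref{secupper} and~\ref{seclower}, and are combined in Section~\ref{secproofs}. Section~\ref{secgen} deals with dependent states and ratios.

\section{Statement of the results}\label{secstat}

We write $\hau^s$ for the $s$-dimensional Hausdorff measure and $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. Let $\omega$ be the volume of the unit ball of $\R^d$. Comparing the volume of $J_u$ with that of its sons gives $m_j\kappa\underline{\beta}^d\leq\omega$, so that
\[
M=\sup_{j\geq 0}m_j<\infty.
\]
For $s\in\R$ and $j\geq 0$, put
\[
\alpha_{s,j}=\iint\sum_{k=1}^{m_j}\ell_k^s\,x_k\ \mu_j(\mathrm{d}\ell)\,\nu_{1,j}(\mathrm{d}x).
\]
Whether $\alpha_{s,j}$ vanishes does not depend on $s$. Let $\underline{j}$ be the least integer $j_0\geq 0$ such that $\alpha_{0,j}>0$ for all $j\geq j_0$. If there is none, set $\underline{j}=\infty$ and $d_*=-\infty$. Otherwise, set
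\[
\rho(s)=\liminf_{j\to\infty}\frac1j\sum_{n=\underline{j}}^{j-1}\log\alpha_{s,n}
\qquad\text{and}\qquad
d_*=\sup\{s\in\R:\rho(s)>0\}.
\]
We have $\alpha_{0,j}\leq M$ and $\underline{\beta}^t\alpha_{s,j}\leq\alpha_{s+t,j}\leq\overline{\beta}^t\alpha_{s,j}$ for $t\geq 0$. Hence $\rho$ is either identically $-\infty$, in which case $d_*=-\infty$, or a decreasing bijection of $\R$. In either case, $\rho(s)>0$ for $s<d_*$ and $\rho(s)<0$ for $s>d_*$.

\begin{thm}[{\cite[Theorem 1]{Durand}}]\label{thmdim}
If $d_*<0$, then $\Theta$ is almost surely empty. If $d_*\geq 0$, then almost surely $\dim\Theta\in\{-\infty,d_*\}$.
\end{thm}

The law of $\dim\Theta$ is thus determined by the probability that $\Theta$ is empty. For completeness, we include the formula for this probability, which is much easier. Let
\[
\ph_{1,j}(z)=\int z^{x_1+\cdots+x_{m_j}}\,\nu_{1,j}(\mathrm{d}x)
\qquad\text{and}\qquad
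f_j=\lim_{n\to\infty}\ph_{1,j}\circ\cdots\circ\ph_{1,j+n}(0),
\]
and let $\Phi_j(z)=\esp[z^{N_j}]$, where $N_j$ counts the vertices of generation $j$ in state $1$.

\begin{thm}[{\cite[Theorem 2]{Durand}}]\label{thmempty}
As $j\to\infty$, the numbers $\Phi_j(f_j)$ decrease to $\prob(\Theta=\emptyset)$.
\end{thm}

We do not revisit the criteria for $\prob(\Theta=\emptyset)$ to equal $0$ or $1$ that are deduced from this formula in \cite{Durand}.

\section{Ancillary results}\label{secanc}

From now on, we discard the null event on which some ratio falls outside $[\underline{\beta},\overline{\beta}]$.

\subsection{The branching property}

Let $V_u=((X_{uk})_k,(L_{uk})_k)$ and $\lambda_{t,j}=\nu_{t,j}\otimes\mu_j$. Conditions (C) and (D), with the independence of states and ratios, give:
\begin{enumerate}
\item[(E)] Given all the $X_v$ and $L_v$ with $v\not\succ u$, the vector $V_u$ has law $\lambda_{X_u,\gene{u}}$.
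\end{enumerate}
List the vertices generation by generation. By (E), the joint law of the states and ratios is obtained by drawing the state of the root, and then each $V_u$ in turn from $\lambda_{X_u,\gene{u}}$. Each draw depends on the earlier ones only through $X_u$, so this product of kernels factorizes over disjoint subtrees.

Let $\trib_j$ be the $\sigma$-field generated by the $X_v$ and $L_v$ with $\gene{v}\leq j$. The factorization gives the {\em branching property}: given $\trib_j$, the families $(V_{uv})_v$, for $\gene{u}=j$, are independent, and the law of each depends only on $j$ and $X_u$. We write $\prob_j$ and $\esp_j$ for probability and expectation in the process started from a single vertex $u$ of generation $j$ with $X_u=1$. This process is defined by the same kernels, so it makes sense even if $\prob(X_u=1)=0$, and it also has the branching property.

\subsection{Flows and Hausdorff measure}

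Fix $s>0$. For $n\geq 0$, set $E^n_u=X_u$ if $\gene{u}=n$ and
\begin{equation}\label{recfin}
E^n_u=X_u\min\Bigl(1,\sum_k L_{uk}^s E^n_{uk}\Bigr)\qquad\text{if }\gene{u}<n.
\end{equation}
The inequality $E^{n+1}_u\leq E^n_u$ holds in generation $n$, and (\ref{recfin}) carries it to all earlier generations. So $E^n_u$ decreases to a random variable $E_u\in[0,1]$, and
\begin{equation}\label{rec}
E_u=X_u\min\Bigl(1,\sum_k L_{uk}^s E_{uk}\Bigr).
\end{equation}
This is the maximal flow of \cite{Durand,Falconer86}, but we only need the recursion. The next lemma is the usual link with Hausdorff measure, and the volume count in its proof goes back to \cite{Hutchinson,Moran}.

\begin{lem}\label{lemgeom}
For every vertex $u$, we have $\hau^s(K_u)\geq c\,|J_u|^sE_u$, where $c=\kappa\underline{\beta}^d/(2^d\omega)$.
\end{lem}

\begin{proof}
Let $(U_p)$ be a countable cover of $K_u$ with $0<|U_p|<|J_u|$. It is enough to bound $\sum_p|U_p|^s$ from below for such covers, since sets of diameter zero can be enlarged at an arbitrarily small cost. Put
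\[
\chi_p=\{v\succ u : J_v\cap U_p\neq\emptyset\text{ and }|J_v|\leq|U_p|<|J_{\pi(v)}|\}.
\]
No vertex of $\chi_p$ descends from another, so the corresponding sets $J_v$ have disjoint interiors. These interiors have volume at least $\kappa(\underline{\beta}|U_p|)^d$ and lie in one ball of radius $2|U_p|$. Hence $\#\chi_p\leq 1/c$. Let $\chi=\bigcup_p\chi_p$ and
\[
w(v)=\sum_{v'\in\chi,\ v'\succeq v}|J_{v'}|^s.
\]
Then $c\,w(u)\leq\sum_p|U_p|^s$, and it remains to show that $w(u)\geq|J_u|^sE_u$.

Call $v$ {\em deficient} if $w(v)<|J_v|^sE_v$. Such a vertex has $X_v=1$, and it lies outside $\chi$ because $E_v\leq 1$. It also has a deficient son, since (\ref{rec}) gives
\[
\sum_k w(vk)=w(v)<|J_v|^sE_v\leq\sum_k|J_{vk}|^sE_{vk}.
\]
If $u$ were deficient, some ray $\zeta$ of $\tau_u$ would therefore avoid $\chi$. This is impossible: $x_\zeta$ lies in some $U_p$, and the first vertex $v$ of $\zeta$ with $|J_v|\leq|U_p|$ belongs to $\chi_p$.
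\end{proof}

\section{Upper bound on the dimension}\label{secupper}

The upper bound is the classical first moment argument.

\begin{prp}\label{prpupper}
For every vertex $u$, almost surely $\dim K_u\leq d_*$. In particular, $K_u$ is almost surely empty if $d_*<0$.
\end{prp}

\begin{proof}
Take $s\geq 0$ with $s>d_*$. For $j\geq\gene{u}$, let
\[
Z_j=\sum_{v\in\tau_u,\ \gene{v}=j}\bigl(|J_v|/|J_u|\bigr)^s.
\]
By (E), $\esp[Z_{j+1}\mid\trib_j]=\alpha_{s,j}Z_j$, so $\esp[Z_j]\leq\alpha_{s,\gene{u}}\cdots\alpha_{s,j-1}$. This product has lower limit zero: it eventually contains a zero factor if $\gene{u}<\underline{j}$, and $\rho(s)<0$ otherwise. By Fatou's lemma, $\liminf_j Z_j=0$ almost surely.

If $d_*<0$, choose $s=0$. Then $Z_j$ counts the vertices of $\tau_u$ in generation $j$, so $\tau_u$ is finite and $K_u$ is empty. If $d_*\geq 0$, the sets $J_v$ that appear in $Z_j$ cover $K_u$ and have diameter at most $|J_u|\overline{\beta}^{j-\gene{u}}$. Thus $\hau^s(K_u)=0$ almost surely, and we let $s$ decrease to $d_*$ along a sequence.
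\end{proof}

\section{Lower bound on the dimension}\label{seclower}

In this section we assume that $d_*>0$, so that $\underline{j}$ is finite, and we fix $s\in(0,d_*)$.

\begin{prp}\label{prplower}
For every vertex $u$, almost surely, $K_u\neq\emptyset$ implies $\hau^s(K_u)>0$.
\end{prp}

The proof rests on the mean flow $e_j=\esp_j[E_u]$ from a vertex $u$ of generation $j$ in state $1$.

\begin{lem}\label{lemmean}
For every $j\geq\underline{j}$,
\[
e_j\geq\Biggl(M\sum_{i=j}^\infty\frac{1}{\alpha_{s,j}\cdots\alpha_{s,i}}\Biggr)^{-1}.
\]
\end{lem}

\begin{proof}
For any $y_1,\ldots,y_m\in[0,1]$,
\begin{equation}\label{key}
\min\Bigl(1,\sum_k y_k\Bigr)=\sum_k\frac{y_k}{\max(1,\sum_l y_l)}\geq\sum_k\frac{y_k}{1+\sum_{l\neq k}y_l}.
\end{equation}
Write $e^n_j=\esp_j[E^n_u]$. For $n>j$, work under $\prob_j$ and take $y_k=L_{uk}^sE^n_{uk}$, so that the left-hand side of (\ref{key}) is $E^n_u$. Given $V_u$, the $y_k$ are independent, with means $L_{uk}^sX_{uk}\,e^n_{j+1}\leq e^n_{j+1}$. In each term on the right of (\ref{key}), the numerator is thus conditionally independent of the denominator. Jensen's inequality for the convex function $x\mapsto 1/(1+x)$ gives
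\[
e^n_j\geq\esp_j\Biggl[\sum_k\frac{L_{uk}^sX_{uk}\,e^n_{j+1}}{1+(M-1)e^n_{j+1}}\Biggr]=\frac{\alpha_{s,j}\,e^n_{j+1}}{1+(M-1)e^n_{j+1}}.
\]
Since $e^n_n=1$, the numbers $e^n_j$ with $\underline{j}\leq j<n$ are positive, and they satisfy
\[
\frac{1}{e^n_j}\leq\frac{1}{\alpha_{s,j}}\Bigl(M-1+\frac{1}{e^n_{j+1}}\Bigr).
\]
Backward induction on $j$ yields $1/e^n_j\leq M\sum_{i=j}^{n-1}(\alpha_{s,j}\cdots\alpha_{s,i})^{-1}$. Finally, $e^n_j\to e_j$ as $n\to\infty$, by bounded convergence.
\end{proof}

\begin{lem}\label{lemgood}
We have $\limsup_{j\to\infty}e_j>0$.
\end{lem}

\begin{proof}
Choose $\theta>1$ with $\log\theta<\rho(s)$. The sequence $a_n=\theta^{-n}\alpha_{s,\underline{j}}\cdots\alpha_{s,n-1}$ tends to infinity, so each of its tails has a smallest term. Hence there are infinitely many $j$ such that $a_n\geq a_j$ for all $n\geq j$. For such a $j$, we have $\alpha_{s,j}\cdots\alpha_{s,i}\geq\theta^{i-j+1}$ for all $i\geq j$, and Lemma~\ref{lemmean} gives $e_j\geq(\theta-1)/M$.
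\end{proof}

We conclude with L\'evy's zero-one law \cite[Theorem 14.2]{Williams}: if an event $B$ belongs to $\sigma(\bigcup_j\trib_j)$, then $\prob(B\mid\trib_j)\to\ind_B$ almost surely.

\begin{proof}[Proof of Proposition \ref{prplower}]
Let $v\succeq u$ have generation $j$. If $v\in\tau_u$ and $E_v>0$, then $E_u>0$, by (\ref{rec}) applied along the path from $v$ back to $u$. As $E_v\leq 1$, this shows that $\ind_{\{E_u>0\}}\geq\ind_{\{v\in\tau_u\}}E_v$. The event $\{v\in\tau_u\}$ belongs to $\trib_j$ and forces $X_v=1$, so the branching property gives
\[
\prob(E_u>0\mid\trib_j)\geq e_j\ind_{\{v\in\tau_u\}}.
\]
When $K_u$ is nonempty, $\tau_u$ has a vertex in every generation $j\geq\gene{u}$. Therefore, almost surely on $\{K_u\neq\emptyset\}$,
\[
\ind_{\{E_u>0\}}=\lim_{j\to\infty}\prob(E_u>0\mid\trib_j)\geq\limsup_{j\to\infty}e_j>0.
\]
So $E_u>0$ almost surely on this event, and Lemma~\ref{lemgeom} gives $\hau^s(K_u)>0$.
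\end{proof}

\begin{rem}
The subsequence in Lemma~\ref{lemgood} cannot be avoided. Take the dyadic subintervals of $[0,1]$, and let $\nu_{1,j}$ give each son the state $1$ independently with probability $p_j$, where $p_j=1/j$ if $j$ is a power of two and $p_j=1$ otherwise. Then $d_*=1$, but $e_j\leq 2p_j$, so $\liminf_j e_j=0$.
\end{rem}

\section{Proofs of the main results}\label{secproofs}

\subsection{Proof of Theorem \ref{thmdim}}

The tree is countable, so $\dim\Theta=\sup_u\dim K_u$. By Proposition~\ref{prpupper}, almost surely $\dim\Theta\leq d_*$. A nonempty set has nonnegative dimension, so this settles the cases $d_*<0$ and $d_*=0$. If $d_*>0$, apply Proposition~\ref{prplower} to all vertices $u$ and all rational $s\in(0,d_*)$. Almost surely, every nonempty $K_u$ has dimension at least $d_*$, and hence $\dim\Theta=d_*$ unless $\Theta$ is empty. \qed

\subsection{Proof of Theorem \ref{thmempty}}

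Here the argument is that of \cite{Durand}. Conditioning on the sons of $u$ and arguing by induction on $n$, one sees that $\ph_{1,j}\circ\cdots\circ\ph_{1,j+n}(0)$ is the $\prob_j$-probability that $\tau_u$ does not reach generation $j+n+1$. Thus $f_j=\prob_j(\tau_u\text{ is finite})$. Let $B_j$ be the event that $\tau_u$ is finite for every $u$ of generation $j$. The branching property gives $\prob(B_j\mid\trib_j)=f_j^{N_j}$, with $0^0=1$, so $\prob(B_j)=\Phi_j(f_j)$. If $\tau_u$ is infinite, then so is $\tau_{uk}$ for some $k$. The events $B_j$ therefore decrease, and their intersection is $\{\Theta=\emptyset\}$. \qed

\section{The case of dependent states and ratios}\label{secgen}

The last section of \cite{Durand} drops the independence between states and ratios. It replaces (C) and (D) by (E), where the $\lambda_{t,j}$ are now arbitrary probability measures on $\{0,1\}^{m_j}\times[\underline{\beta},\overline{\beta}]^{m_j}$, and it defines $\alpha_{s,j}$ and $\ph_{1,j}$ by integration against $\lambda_{1,j}$. Our proofs use only (A), (B) and (E), and never the product form of $\lambda_{t,j}$. They therefore establish Theorems~\ref{thmdim} and~\ref{thmempty} in that setting without any change.

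\end{document}
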